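\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\vor}{\mathrm{VoR}}
\newcommand{\pr}{\mathsf{pr}_1}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\mm}{\mathsf{mm}}
\newcommand{\corr}{\mathsf{cor}}
\newcommand{\class}{\mathscr{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\EDA}{\exists^{\mathrm D}\!\cdot\forall\R}
\newcommand{\ADE}{\forall^{\mathrm D}\!\cdot\exists\R}

\title{The Exact Value of Recall:\\ Absentmindedness, Chance, and Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
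\maketitle

\begin{abstract}
The \emph{value of recall (VoR)} is the factor by which a forgetful player's utility grows when it is given perfect recall. For single-player games, \citet{Berker25} bounded its worst case over utilities by a chance term times an absentmindedness term, and \citet{Berker26} determined it when there is no absentmindedness. We determine it for every single-player game, both as a covering number and through an entropy formula. The same number is the exact VoR in zero-sum games when the player can randomize over strategies before play. When it cannot, the optimal bound is the exponential of the mutual information between the player's actions and what it has forgotten. As a consequence, we find the largest VoR of a game with $N$ leaves and no absentmindedness: it is $\lceil N/3\rceil$ for a single player and $2^{\lfloor N/2\rfloor-1}$ against an adversary. Finally, deciding whether VoR exceeds a threshold is $\EDA$-complete in single-player games and $\exists\forall\R$-complete in zero-sum games, even if no information set is entered more than twice.
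\end{abstract}

\section{Introduction}

Most of the theory of extensive-form games assumes that a player retains everything it has seen and done. Several applications give up this assumption on purpose. Abstractions of large games merge histories in order to save memory \citep{Waugh09}, and a team whose members cannot communicate behaves like one player who keeps forgetting \citep{Celli18}. In both cases, one would like to know what the forgetting costs.

\citet{Berker25} introduced the \emph{value of recall (VoR)} to measure this cost. Their main theorem concerns the class $\class$ of single-player games with a given tree and given information sets, but arbitrary nonnegative utilities. It states that
\begin{equation}\label{eq:old}
\vor^{\opt}(\class)\le \beta\cdot\max_{z}\frac1{\alpha(z)} .
\end{equation}
Here $\beta$ measures the branching of the chance nodes, and $\alpha(z)$ measures \emph{absentmindedness} (repeated visits to one information set) on the way to leaf $z$. The bound can be far from the truth: a game with perfect recall has VoR equal to $1$, however large $\beta$ is.

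The exact value is known in two special cases. Without chance nodes, \eqref{eq:old} is an equality \citep{Berker25}. Without absentmindedness, \citet{Berker26} recently showed that VoR is the largest fractional chromatic number in a family of conflict graphs, and that comparing it with a threshold is $\Sigma_2^p$-complete. Neither result covers games with both features, which are the subject of \eqref{eq:old}. In this paper, we ask: \emph{what is the value of recall of an arbitrary game tree, and how does the answer change in the presence of an adversary?}

\subsection{A complication: the value of recall can be irrational}

A coin toss decides a courier's route. She is told the outcome, forgets it, and then passes a series of junctions that all look alike. After heads, the delivery requires the turns left, left, right. After tails, it requires right, right. A wrong turn ends the trip. With perfect recall she always succeeds. Without it, all she can choose is the probability $q$ of turning left, and the two deliveries succeed with probabilities $q^2(1-q)$ and $(1-q)^2$.

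For this tree, \eqref{eq:old} gives $13.5$, while the true value is $(7+3\sqrt5)/2\approx 6.85$ (Example~\ref{ex:golden}). Fractional chromatic numbers are rational, so no conflict graph describes even this seven-leaf game. The reason is that an absentminded player can compromise between two routes with a strategy that is optimal for neither; here the right compromise is $q=(\sqrt5-1)/2$.

\subsection{Overview of our results}

Our main result replaces \eqref{eq:old} by an equality, valid for every single-player game (Theorem~\ref{thm:main}). It has two forms. The first says that VoR is the least total weight of forgetful strategies needed to cover the leaves reached by a perfect-recall strategy. The second expresses its logarithm through entropies. The bound \eqref{eq:old}, the two known special cases, and sharper explicit bounds all follow (Corollary~\ref{cor:explicit}).

Next, we remove the restriction to a single player (Theorem~\ref{thm:zs}). In every zero-sum game against an opponent with perfect recall, the same covering number is the exact VoR if the player may draw its strategy at random before play. If it may not, VoR lies between that number and the exponential of a mutual information. Both ends are attained for every information structure of the player.

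We then determine the worst case in terms of the number $N$ of leaves (Theorem~\ref{thm:size}). This settles two of the three \emph{prices of uncorrelation} of \citet{Celli18} exactly, and the third within a factor of two. Their lower bounds were $N/2$, $\sqrt N$ and $N/4$; the correct values are $2^{\lfloor N/2\rfloor-1}$, $\lceil N/3\rceil$ and $\Theta(2^{N/2})$.

Finally, we classify the complexity of VoR in both settings (Theorem~\ref{thm:hard}). This shows that, barring collapses of complexity classes, absentmindedness cannot be reduced away, and the gap left by Theorem~\ref{thm:zs} for an individual zero-sum tree cannot be closed by a formula of the same kind. Proofs are in the appendix.

\section{Preliminaries}

\subsection{Games with imperfect recall}

We work in the model of \citet{Berker25}. A game $\Gamma$ is played on a finite tree with leaf set $\Z$, and $N=|\Z|$. Each inner node belongs to chance, to Player~1, or to an opponent. Player~1's nodes are partitioned into information sets (\emph{infosets}); the nodes of an infoset $I$ share an action set $A_I$. A \emph{signal} is a node with a single action that forms an infoset by itself. It lets the player observe something that it may later forget.

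Player~1's utility is a function $u:\Z\to\R_{\ge0}$. We delete chance moves of probability zero, and write $\chi(z)>0$ for the product of the chance probabilities on the path to $z$.

Let $n_z(I,a)$ count how often the path to $z$ takes action $a$ at infoset $I$, and let $n_z(I)=\sum_a n_z(I,a)$. The player has \emph{absentmindedness} if $n_z(I)>1$ for some $z$ and $I$. A (behavioral) \emph{strategy} $\pi$ gives a distribution $\pi(\cdot\mid I)$ on each $A_I$. Its contribution to the probability of reaching $z$ is
\[
r_\pi(z)=\prod_{I,a}\pi(a\mid I)^{n_z(I,a)} .
\]

The \emph{own history} of a node is the sequence of Player~1's infosets and actions above it. The game $\pr(\Gamma)$ splits each infoset according to own history. It has perfect recall, and hence no absentmindedness. We write $\sigma$ for its strategies and $s$ for its pure strategies, and put $\Z_s=\{z: r_s(z)=1\}$. Every $r_\sigma$ is a convex combination of the indicator vectors of the sets $\Z_s$: draw an action at each infoset independently in advance.

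The parameters in \eqref{eq:old} are as follows. First,
\[
\alpha(z)=\prod_{I,a:\,n_z(I,a)>0}\bigl(n_z(I,a)/n_z(I)\bigr)^{n_z(I,a)} .
\]
Second, the branching factor of a chance node is the sum, over its actions, of the largest branching factor of a chance node below that action (or $1$ if there is none). The largest branching factor in the game is $\beta$, with $\beta=1$ if there are no chance nodes. In a single-player game, $|\Z_s|\le\beta$ for every $s$ \citep[Appendix]{Berker25}.

\subsection{Solution concepts}

In a single-player game, $\opt$ denotes the optimal utility $\max_\pi\sum_z\chi(z)r_\pi(z)u(z)$.

In a \emph{zero-sum} game, an opponent with perfect recall minimizes Player~1's utility. Nash equilibria need not exist \citep{Wichardt08}, so we use the maxmin value $\mm$: the most that one strategy guarantees against every strategy of the opponent. It equals the equilibrium utility whenever an equilibrium exists. We also use the \emph{correlated} value $\corr$: the most that can be guaranteed by drawing a strategy at random, and in secret, before play.

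Let $\class$ be the class of games that differ from $\Gamma$ only in $u$. For $\mathsf{SC}\in\{\opt,\mm,\corr\}$, the \emph{value of recall} $\vor^{\mathsf{SC}}(\class)$ is the supremum over $u$ of the $\mathsf{SC}$ value of $\pr(\Gamma)$ divided by that of $\Gamma$. Utilities for which both values vanish are ignored.

\section{Characterizing the Value of Recall}

\begin{defn}[Covers]
A \emph{cover} of $x\in\R_{\ge0}^{\Z}$ is a finite measure $\mu$ on the strategies of $\Gamma$ with $\int r_\pi(z)\,d\mu(\pi)\ge x(z)$ for all $z$. Let $\tau(x)$ be the least total mass of a cover. A cover of a set of leaves is a cover of its indicator vector, and
\[
\tau^*(\Gamma)=\max_s\tau(\Z_s).
\]
\end{defn}

Let $K$ be the convex hull of the vectors $r_\pi$. It is compact and contains a strictly positive vector, and $\tau(x)=\min\{\lambda\ge0:\lambda v\ge x\text{ for some }v\in K\}$. Hence $\tau$ is convex and continuous, and by Carath\'eodory's theorem some optimal cover uses at most $N+1$ strategies.

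\begin{defn}[Entropies]
For $p\in\Delta(\Z)$, let $n_p(I,a)=\E_{z\sim p}\,n_z(I,a)$ and $n_p(I)=\sum_a n_p(I,a)$. Define
\[
H_\Gamma(p)=\sum_{I,a}n_p(I,a)\log\frac{n_p(I)}{n_p(I,a)},
\qquad
R_\Gamma(p)=\min\sum_j\lambda_j\bigl[\KL(p_j\|p)+H_\Gamma(p_j)\bigr].
\]
Terms with $n_p(I,a)=0$ are zero. The minimum is over all ways of writing $p$ as a finite mixture $\sum_j\lambda_jp_j$ of distributions.
\end{defn}

On the point mass at $z$, $H_\Gamma$ equals $\log(1/\alpha(z))$, so it extends the absentmindedness coefficient to distributions over leaves. The definition of $R_\Gamma$ balances two costs. The player can split the leaves into groups and guess in advance which group will matter; the $\KL$ terms price this guess. It must then serve each group with one strategy, which the $H_\Gamma$ terms price.

\begin{thm}\label{thm:main}
For every single-player game $\Gamma$,
\[
\vor^{\opt}(\class)=\tau^*(\Gamma)=\exp\max_{p\in\Delta(\Z)}\bigl[R_\Gamma(p)-H_{\pr(\Gamma)}(p)\bigr].
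\]
More generally, let $\Gamma'$ be any game obtained by splitting infosets of $\Gamma$, with or without absentmindedness. The largest ratio, over all $u$, of the optimal utility of $\Gamma'$ to that of $\Gamma$ is $\max_\sigma\tau(r_\sigma)=\exp\max_p[R_\Gamma(p)-H_{\Gamma'}(p)]$, where $\sigma$ ranges over the strategies of $\Gamma'$.
\end{thm}

The covering formula comes from a minimax argument, and extends the coloring formula of \citet{Berker26} by admitting every behavioral strategy as a partial color class. Its second paragraph likewise extends their result on general refinements. Any cover now certifies an upper bound, and any utility function a lower bound.

\begin{ex}\label{ex:golden}
In the courier's game, a fair coin leads to one of two signals, and all later nodes form one infoset. The leaves are $R$, $LR$, $LLL$, $LLR$ after heads and $L$, $RL$, $RR$ after tails. Let $\gamma=(\sqrt5-1)/2$, so that $1-\gamma=\gamma^2$. Playing $L$ with probability $\gamma$ gives $r_\pi(z)\ge\gamma^4$ at all seven leaves, so $\tau^*\le\gamma^{-4}$.

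Conversely, let $w=2/\sqrt5$, and put utility $2w$ on $LLR$, $2(1-w)$ on $RR$, and $0$ elsewhere. Perfect recall earns $1$. Without it, the player earns $f(q)=wq^2(1-q)+(1-w)(1-q)^2$. The cubic $\gamma^4-f$ has positive leading coefficient, has a double root at $\gamma$, and is positive at $0$. Its third root is therefore negative, and $f\le\gamma^4$ on $[0,1]$. Thus $\vor^{\opt}(\class)=\gamma^{-4}=(7+3\sqrt5)/2$.
\end{ex}

Simple covers give explicit bounds. Say that two leaves \emph{conflict} if some infoset is visited by both, with different action frequencies $n_z(I,\cdot)/n_z(I)$. For $T\subseteq\Z$, let $\chi_f(T)$ be the least total weight that can be placed on conflict-free subsets of $T$ so that each $z\in T$ receives weight at least $1/\alpha(z)$.

\begin{cor}\label{cor:explicit}
For every single-player game,
\[
\max_z\frac1{\alpha(z)}\le\vor^{\opt}(\class)\le\max_s\chi_f(\Z_s)\le\max_s\sum_{z\in\Z_s}\frac1{\alpha(z)}\le\beta\max_z\frac1{\alpha(z)} .
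\]
The second inequality is an equality if there are no chance nodes or no absentmindedness. The fourth expression can be computed in polynomial time. Moreover, regardless of the chance nodes,
\[
\vor^{\opt}(\class)\le\max_z\frac1{\alpha(z)}\prod_I\binom{n_z(I)+|A_I|-1}{|A_I|-1}.
\]
\end{cor}

For instance, suppose that, apart from signals, the player has one binary infoset, entered at most $d$ times on a path. Then the factor $\beta$ in \eqref{eq:old} can be replaced by $d+1$.

\section{The Value of Recall against an Adversary}

The quantity $\tau^*(\Gamma)$ involves only Player~1's moves, so it is also defined for zero-sum games. So is
\[
\Lambda(\Gamma)=\exp\max_{p\in\Delta(\Z)}\bigl[H_\Gamma(p)-H_{\pr(\Gamma)}(p)\bigr],
\]
which is the formula of Theorem~\ref{thm:main} without the option of splitting $p$. To interpret it, fix $I$, and draw an infoset $J\subseteq I$ of $\pr(\Gamma)$ and an action $a$ with probability $n_p(J,a)/n_p(I)$. The bracket is the sum over $I$ of $n_p(I)$ times the mutual information between $J$ and $a$. It measures how much the actions reveal about the forgotten history.

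\begin{thm}\label{thm:zs}
For every zero-sum game $\Gamma$,
\[
\vor^{\corr}(\class)=\tau^*(\Gamma)\qquad\text{and}\qquad\tau^*(\Gamma)\le\vor^{\mm}(\class)\le\Lambda(\Gamma).
\]
Both bounds on $\vor^{\mm}$ are optimal for every information structure: each is attained by the class of some zero-sum game whose leaves have the same set of own histories as those of $\Gamma$.
\end{thm}

Thus, once the player can correlate its choices in advance, an adversary has exactly the same effect on VoR as chance does. Without correlation, the difference can be exponential.

\begin{thm}\label{thm:size}
Let $N\ge2$. Among games with $N$ leaves and no absentmindedness,
\begin{enumerate}
\item the largest value of $\vor^{\opt}(\class)$, and of $\vor^{\corr}(\class)$, is exactly $\lceil N/3\rceil$;
\item the largest value of $\vor^{\mm}(\class)$ is exactly $2^{\lfloor N/2\rfloor-1}$.
\end{enumerate}
With absentmindedness, all three are at most $2^{N-1}$, which is attained when $N$ is odd.
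\end{thm}

\subsection{Further connections}

\citet{Celli18} compare the values $v_{\rm No}\le v_{\rm Cor}\le v_{\rm Com}$ of a team facing an adversary with no communication, with communication before play, and with communication during play. Viewed as Player~1, the team has no absentmindedness. Its first two values are $\mm$ and $\corr$, and the third is the value of $\pr(\Gamma)$. Allowing any number of teammates, they show that the worst-case ratios are at least $N/2$, $\sqrt N$ and $N/4$, in the order below.

\begin{cor}\label{cor:pou}
Over adversarial team games with $N\ge 2$ leaves, the largest value of $v_{\rm Com}/v_{\rm No}$ is $2^{\lfloor N/2\rfloor-1}$, and that of $v_{\rm Com}/v_{\rm Cor}$ is $\lceil N/3\rceil$. The largest value of $v_{\rm Cor}/v_{\rm No}$ lies between $2^{\lfloor N/2\rfloor-2}$ and $2^{\lfloor N/2\rfloor-1}$.
\end{cor}

\section{Computational Complexity of the Value of Recall}

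The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. Its complement is $\forall\R$, and $\exists\forall\R$ and $\forall\exists\R$ are defined likewise with two quantifier blocks \citep{Schaefer24}. A language is in $\EDA$ if membership is equivalent to the existence of a polynomially long bit string that, together with the input, satisfies a $\forall\R$ predicate \citep[see][]{Blanc21}. Its complement is $\ADE$. We have $\Sigma_2^p\cup\forall\R\subseteq\EDA\subseteq\exists\forall\R$.

\begin{thm}\label{thm:hard}
Given a game tree with its infosets, and a rational number $t$,
\begin{enumerate}
\item deciding whether $\vor^{\opt}(\class)>t$ is $\EDA$-complete for single-player games;
\item deciding whether $\vor^{\mm}(\class)>t$ is $\exists\forall\R$-complete for zero-sum games.
\end{enumerate}
Hardness holds for trees of constant depth with one chance node, in which no path enters an infoset more than twice. In part 2, the opponent moves only once.
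\end{thm}

If no path enters an infoset more than once, the first problem is $\Sigma_2^p$-complete \citep{Berker26}. (They use the threshold $\ge t$; this makes no difference there, since the values are rationals with polynomially many bits.) So a second visit already takes the problem out of $\Sigma_2^p$, unless $\forall\R\subseteq\Sigma_2^p$.

Part 2 explains why Theorem~\ref{thm:zs} gives two bounds on $\vor^{\mm}$. The covering formula is a maximum, over discrete objects, of polynomial minimization problems of polynomial size. An efficiently constructible formula of that kind for $\vor^{\mm}$ would imply $\exists\forall\R=\EDA$.

The difficulty in both reductions is that utilities are not part of the input, so a polynomial cannot simply be written into them. Instead, we use the leaves to prescribe the low-degree moments of a cover. The prescribed moments do not depend on any solution of the polynomial system, yet they allow a cover to hide one atom anywhere in the cube. Further leaves force that atom to be a solution.

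\section{Further Related Work}

\paragraph{Mixed and behavioral strategies} The comparison between these goes back to \citet{Kuhn53}. Lotteries over behavioral strategies, which is what covers are after scaling, appear in \citet{Isbell57}. \citet{Kaneko95} identify when mixed strategies fully compensate for imperfect recall, and \citet{Piccione97} study absentmindedness. For teams in normal form, \citet{Basilico17} give a tight bound on the price of uncorrelation.

\paragraph{Information theory} Lemma~\ref{lem:gibbs} identifies $R_\Gamma$ as an entropy with respect to a convex corner in the sense of \citet{Csiszar90}. Without absentmindedness it is the graph entropy of \citet{Korner73}, whose maximum is known to be the logarithm of the fractional chromatic number \citep[see][]{Simonyi95}. Our duality arguments follow that theory. The last bound of Corollary~\ref{cor:explicit} uses Laplace's mixture from universal coding, and the proof of Theorem~\ref{thm:size} uses the normalization of \citet{Shtarkov87}. That mutual information bounds the logarithmic value of side information is a classical theme in investment \citep{Barron88}.

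\paragraph{Real complexity} \citet{Gimbert20} and \citet{Tewolde23,Tewolde24} relate imperfect-recall games with given utilities to polynomial optimization and the theory of the reals. Theorem~\ref{thm:hard} concerns the worst case over utilities. Letting the perfect-recall strategy choose the Boolean variables parallels the selection gadgets of \citet{Berker26}. Placing an atom while preserving moments is a classical use of the Christoffel--Darboux kernel \citep[see][]{Simon08}.

\section{Conclusions and Future Research}

We determined the worst-case value of recall of every single-player game tree, and of every zero-sum tree under correlation. For maxmin play on an individual zero-sum tree, we gave optimal bounds in terms of the player's information, together with a completeness result, but no exact formula. Our reductions use absentmindedness, so the complexity of $\vor^{\mm}$ for team games remains open. They also concern exact, strict thresholds, and say nothing new about approximation. Finally, a factor of two remains in the last bound of Corollary~\ref{cor:pou}.

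\appendix
\section{Omitted Proofs}

We use the minimax theorem in the following form \citep{Fan57}. If $(f_z)_{z\in T}$ are finitely many real-valued convex functions on a convex set $X$, then
\[
\inf_X\max_z f_z=\max_{p\in\Delta(T)}\inf_X\sum_zp(z)f_z .
\]

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:gibbs}
For every $p\in\Delta(\Z)$, we have $H_\Gamma(p)=\min_\pi\E_p\log(1/r_\pi)$ and $R_\Gamma(p)=\min_{v\in K}\E_p\log(1/v)$.
\end{lemma}

\begin{proof}
We have $\E_p\log(1/r_\pi)=\sum_{I,a}n_p(I,a)\log(1/\pi(a\mid I))$. By Gibbs' inequality, this is minimized by $\pi(a\mid I)=n_p(I,a)/n_p(I)$, which proves the first identity.

For the second, let $p=\sum_j\lambda_jp_j$ with all $\lambda_j>0$. Let $\pi_j$ attain $H_\Gamma(p_j)$, and put $v=\sum_j\lambda_jr_{\pi_j}$. For $p(z)>0$, Jensen's inequality with weights $\lambda_jp_j(z)/p(z)$ gives
\[
\log v(z)\ge\sum_{j:\,p_j(z)>0}\frac{\lambda_jp_j(z)}{p(z)}\log\frac{r_{\pi_j}(z)\,p(z)}{p_j(z)} .
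\]
Averaging over $p$ yields $\E_p\log(1/v)\le\sum_j\lambda_j[\KL(p_j\|p)+H_\Gamma(p_j)]$.

Conversely, let $v=\sum_j\eta_jr_{\pi_j}\in K$ be a convex combination that is positive on the support of $p$. Define a mixture by $\lambda_jp_j(z)=p(z)\eta_jr_{\pi_j}(z)/v(z)$, omitting indices with $\lambda_j=0$. By the first identity,
\[
\sum_j\lambda_j[\KL(p_j\|p)+H_\Gamma(p_j)]
\le\sum_j\lambda_j\E_{p_j}\log\frac{p_j}{p\,r_{\pi_j}}
=\E_p\log\frac1v-\KL(\lambda\|\eta)\le\E_p\log\frac1v .
\]
The minimum over the compact set $K$ is attained, and hence so is the one defining $R_\Gamma$.
\end{proof}

Let $\tau_1(x)$ be the least mass of a cover that uses one strategy, that is, the least $\lambda$ such that $\lambda r_\pi\ge x$ for some $\pi$.

\begin{lemma}\label{lem:dual}
Let $x\ge0$ be nonzero, with support $T$. Then
\begin{align}
1/\tau(x)&=\min_{w\in\Delta(T)}\max_\pi\E_w[r_\pi/x],\label{eq:d1}\\
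\log\tau(x)&=\max_{p\in\Delta(T)}\bigl[R_\Gamma(p)+\E_p\log x\bigr],\label{eq:d2}\\
\log\tau_1(x)&=\max_{p\in\Delta(T)}\bigl[H_\Gamma(p)+\E_p\log x\bigr].\label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
We have $1/\tau(x)=\max_{v\in K}\min_{z\in T}v(z)/x(z)$, so \eqref{eq:d1} follows from the minimax theorem. For \eqref{eq:d2}, apply that theorem to the convex functions $v\mapsto\log(x(z)/v(z))$ on the strictly positive vectors in $K$. For \eqref{eq:d3}, apply it to the convex functions $\pi\mapsto\log(x(z)/r_\pi(z))$ on the fully mixed strategies. These domains are dense in $K$ and in the set of all strategies, so restricting to them changes no infimum. Lemma~\ref{lem:gibbs} evaluates the inner infima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a strategy of $\Gamma'$ and put $x=r_\sigma$. Choose $v\in K$ with $\tau(x)v\ge x$. For every $u\ge0$, the utility of $\sigma$ is at most $\tau(x)\sum_z\chi(z)v(z)u(z)$. This is at most $\tau(x)$ times the optimal utility of $\Gamma$.

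Conversely, take $w$ attaining \eqref{eq:d1}. Set $u=w/(\chi x)$ on the support of $x$, and $u=0$ elsewhere. Then $\sigma$ earns $1$, while the optimal utility of $\Gamma$ is $1/\tau(x)$. So the largest ratio is $\max_\sigma\tau(r_\sigma)$.

Now maximize \eqref{eq:d2} over $\sigma$. We may let $p$ range over all of $\Delta(\Z)$, since the additional choices give $-\infty$. Exchange the two maxima, and use $\max_\sigma\E_p\log r_\sigma=-H_{\Gamma'}(p)$ from Lemma~\ref{lem:gibbs}. This gives the entropy formula.

Finally, if $\Gamma'=\pr(\Gamma)$, convexity of $\tau$ gives $\max_\sigma\tau(r_\sigma)=\max_s\tau(\Z_s)$.
\end{proof}

Applying the same exchange of maxima to \eqref{eq:d3} shows that
\begin{equation}\label{eq:lambda}
\Lambda(\Gamma)=\max_\sigma\tau_1(r_\sigma),
\end{equation}
where $\sigma$ ranges over the strategies of $\pr(\Gamma)$.

\subsection{Proof of Corollary~\ref{cor:explicit}}

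Every leaf $z$ lies in some $\Z_s$, and $\max_\pi r_\pi(z)=\alpha(z)$ by Lemma~\ref{lem:gibbs}. This gives the first inequality.

For a conflict-free set $U$, let $\pi_U$ play at each infoset the frequencies shared by the leaves of $U$ that visit it. Then $r_{\pi_U}(z)=\alpha(z)$ for $z\in U$, so $\tau(T)\le\chi_f(T)$. Singleton sets give the third inequality, and $|\Z_s|\le\beta$ gives the fourth.

Without chance nodes, every $\Z_s$ is a single leaf, so all terms agree. Without absentmindedness, $\alpha\equiv1$ and each $r_\pi$ is a convex combination of indicator vectors of conflict-free sets, so $\tau(T)=\chi_f(T)$. The fourth expression is the optimal utility of $\pr(\Gamma)$ for $u=1/(\chi\alpha)$, which is computable in polynomial time \citep{Stengel96}.

For the last bound, draw each $\pi(\cdot\mid I)$ independently and uniformly from its simplex. Dirichlet's integral gives
\[
\E\,r_\pi(z)=\prod_I\binom{n_z(I)+|A_I|-1}{|A_I|-1}^{-1}\frac{\prod_an_z(I,a)!}{n_z(I)!}.
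\]
The product of the fractions is at least $\alpha(z)$, because a multinomial probability is at most $1$. Scaling this distribution by the claimed bound therefore covers all leaves. \qed

\subsection{Proof of Theorem~\ref{thm:zs}}

Define $r_\omega(z)$ for an opponent strategy $\omega$ in the same way as $r_\pi(z)$. Player~1's utility is then $\sum_z\chi(z)r_\pi(z)r_\omega(z)u(z)$.

\paragraph{Upper bounds} By \eqref{eq:lambda}, each $\sigma$ has a $\pi$ with $\Lambda r_\pi\ge r_\sigma$. This $\pi$ earns at least a $1/\Lambda$ fraction of what $\sigma$ earns against every $\omega$, so $\vor^{\mm}\le\Lambda$. Similarly, a lottery in $\pr(\Gamma)$ induces a convex combination $x$ of vectors $r_\sigma$, and $\tau(x)\le\tau^*$ by convexity. Normalizing an optimal cover of $x$ gives a lottery in $\Gamma$, so $\vor^{\corr}\le\tau^*$.

\paragraph{Lower bounds} Fix $s$ with $\tau(\Z_s)=\tau^*$, and let $\varepsilon>0$. By \eqref{eq:d1} and continuity, there is a distribution $w$ with support exactly $\Z_s$ and $\max_\pi\E_wr_\pi\le1/\tau^*+\varepsilon$.

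At each opponent infoset $I$ with $n_w(I)>0$, put $\bar\omega(a\mid I)=n_w(I,a)/n_w(I)$; define $\bar\omega$ arbitrarily elsewhere. Such an $I$ has a node consistent with $s$, and every action at that node leads to a leaf of $\Z_s$. So all these probabilities are positive. Set $u=w/(\chi r_{\bar\omega})$ on $\Z_s$, and $u=0$ elsewhere. Against $\bar\omega$, no strategy or lottery of $\Gamma$ earns more than $1/\tau^*+\varepsilon$.

It remains to show that $s$ earns $\E_w[r_\omega/r_{\bar\omega}]=1$ against every $\omega$. This holds for $\omega=\bar\omega$. Change $\bar\omega$ into $\omega$ one infoset at a time, in order of increasing length of the opponent's own history. Consider the step at an infoset $I$ with $n_w(I)>0$. By perfect recall, the opponent's moves before $I$ contribute the same factor $c$ to the ratio at every leaf below $I$. Its later moves are still unchanged and contribute $1$. So the total contribution of these leaves changes from $c\,n_w(I)$ to
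\[
c\sum_an_w(I,a)\frac{\omega(a\mid I)}{\bar\omega(a\mid I)}=c\,n_w(I).
\]
The expectation thus stays equal to $1$. Letting $\varepsilon\to0$ gives $\vor^{\corr}\ge\tau^*$ and $\vor^{\mm}\ge\tau^*$.

\paragraph{Optimality} Replace the opponent's nodes by uniform chance nodes. The resulting game $\Gamma^-$ has $\vor^{\mm}=\tau^*$ by Theorem~\ref{thm:main}.

Next, let the opponent secretly name a leaf $z$, after which a copy of $\Gamma^-$ is played; Player~1's infosets are merged across the copies. The set of own histories is unchanged, and hence so is $\Lambda$. Let $x=r_\sigma$ attain \eqref{eq:lambda}. If $x(z)>0$, then copy $z$ pays $1/(\chi(z)x(z))$ at its leaf $z$ and $0$ elsewhere, where $\chi$ refers to $\Gamma^-$. If $x(z)=0$, it pays $1$ everywhere. Now $\sigma$ guarantees $1$, while any $\pi$ guarantees at most $\min_{z:x(z)>0}r_\pi(z)/x(z)\le1/\Lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:size} and Corollary~\ref{cor:pou}}

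Write $A_h$ for the action set at a node $h$. In any tree, $\sum_h(|A_h|-1)=N-1$, where the sum is over inner nodes.

\paragraph{Part 1, upper bound} Fix $s$. Let $M$ be the set of Player~1's nodes that are consistent with $s$ and have at least two actions. Give $h\in M$ the cost $|A_h|-1$, and let $D$ be the total cost. The actions that $s$ does not take at these nodes lead to disjoint subtrees that avoid $\Z_s$. Hence $N\ge|\Z_s|+D$.

Let $c$ be the least number of pure strategies of $\Gamma$ such that each leaf of $\Z_s$ is consistent with one of them. Then $\tau(\Z_s)\le c\le|\Z_s|$. We show that $c\le1+D/2$. It follows that $N\ge3c-2$, that is, $c\le\lceil N/3\rceil$.

Order $M$ by ancestry and add a root of cost zero. A pure strategy \emph{serves} $h\in M$ if it agrees with $s$ at $h$ and at all ancestors of $h$; every strategy serves the root. Since there is no absentmindedness, each node can be served. It suffices to prove that the nodes of an ancestor-closed subtree of cost $D'$ can be served by at most $1+D'/2$ strategies.

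We use induction. If there is at most one node besides the root, one strategy suffices. Otherwise, let $f$ be the parent of a deepest node. In each case below, we delete nodes of total cost at least $2$, serve the rest by induction, and add one strategy.
\begin{itemize}
\item If a child of $f$ has cost at least $2$, delete it and add a strategy serving it.
\item Otherwise, if $f$ has one child, then $f$ is not the root. Delete $f$ and its child, and add a strategy serving the child.
\item Otherwise, delete two children of $f$; each has two actions. If they lie in the same infoset and $s$ takes different actions at them, then the strategy serving $f$ already serves one, and we add a strategy for the other. If not, one new strategy serves both.
\end{itemize}

\paragraph{Part 1, lower bound} Let $T_1$ be a single leaf, called a target. The tree $T_n$ starts with a chance move $b\in\{0,1\}$, followed by a signal and then by a node of a new binary infoset, shared by both outcomes. Playing $1-b$ ends the game. Playing $b$ leads to a new target if $b=0$, and to $T_{n-1}$ if $b=1$.

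This tree has $3n-2$ leaves and $n$ targets. With perfect recall, one pure strategy is consistent with all targets. Without it, no pure strategy is consistent with two. So $\tau^*\ge n$. Take $n=\lceil N/3\rceil$, and add up to two leaves as extra chance outcomes at the root (making the root a chance node if $n=1$). Giving the chance nodes to a perfectly informed opponent yields the same bound for $\corr$, by Theorem~\ref{thm:zs}.

\paragraph{Part 2, upper bound} Given $\sigma$, let $J$ range over the infosets of $\pr(\Gamma)$ contained in $I$, and put
\[
c_I=\sum_a\max_J\sigma(a\mid J),\qquad\pi(a\mid I)=\max_J\sigma(a\mid J)/c_I .
\]
Then $1\le c_I\le d_I:=\min(|I|,|A_I|)$. No path enters an infoset twice, so $r_\sigma\le r_\pi\prod_Id_I$. By \eqref{eq:lambda}, $\Lambda\le\prod_Id_I$.

The highest node with at least two actions is an ancestor or a descendant of every other node. If it belongs to Player~1, it is therefore alone in its infoset. Hence $\sum_{I:|I|\ge2}|I|(|A_I|-1)\le N-2$. For $|I|\ge2$, we have $\log_2d_I\le d_I-1\le|I|(|A_I|-1)/2$. Summing, and using that $\sum_I(d_I-1)$ is an integer, gives $\log_2\Lambda\le\lfloor N/2\rfloor-1$.

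\paragraph{Part 2, lower bound} Let $k=\lfloor N/2\rfloor-1$. The opponent picks $b\in\{0,1\}$, and a signal reveals it. The player then passes through $k$ binary infosets, each shared by both values of $b$. It earns $1$ if it plays $b$ at all of them, and the first mistake ends the game with utility $0$. There are $2k+2$ leaves. If $N$ is odd, add a third opponent action that ends the game with utility $1$.

Perfect recall guarantees $1$. A strategy that plays $1$ with probability $q_i$ at the $i$th infoset guarantees
\[
\min\Bigl(\prod_iq_i,\prod_i(1-q_i)\Bigr)\le\prod_i\sqrt{q_i(1-q_i)}\le2^{-k}.
\]

\paragraph{Absentmindedness} The uniform strategy has $r_\pi(z)\ge\prod_h|A_h|^{-1}\ge2^{-(N-1)}$ for all $z$. So $\tau^*\le\Lambda\le2^{N-1}$. For odd $N$, equality holds for a path of $N-1$ nodes in one binary infoset that takes each action equally often, which is an example of \citet{Berker25}.

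\paragraph{Team games} The zero-sum examples in Parts 1 and 2 become team games when each infoset is given to a separate teammate. In the first, utility $1$ at the targets and the added leaves, and $0$ elsewhere, gives $v_{\rm Com}=1$ and $v_{\rm Cor}\le1/n$, because the opponent can steer play toward any target. In the second, a fair lottery between always playing $0$ and always playing $1$ guarantees $1/2$, so $v_{\rm Cor}/v_{\rm No}\ge2^{k-1}$. The upper bounds follow from the theorem and $v_{\rm Cor}\le v_{\rm Com}$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

We show that deciding $\vor\le t$ is complete for $\ADE$ in part 1, and for $\forall\exists\R$ in part 2.

\paragraph{Membership} By Theorem~\ref{thm:main}, $\vor^{\opt}\le t$ holds iff for every $s$ there are $N+1$ weighted strategies, of total weight at most $t$, that cover $\Z_s$. For fixed $s$, this is an existential sentence of polynomial size.

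Next, $\vor^{\mm}\le t$ holds iff for all $u\ge0$, $\sigma$ and $c$ such that $\sigma$ guarantees $c$, some $\pi$ guarantees $c/t$. (We may assume $t\ge1$.) The opponent's best response is a linear program in sequence form \citep{Stengel96}. By duality, ``guarantees'' is an existential condition of polynomial size. So the whole sentence has the form $\forall\exists$.

\subsubsection*{A normal form}

We use two published results.
\begin{itemize}
\item Deciding whether a system of equations of the forms $x=1$, $x+x'=x''$ and $xx'=1$ has a solution with all variables in $[1/2,2]$ is $\exists\R$-complete \citep{Abrahamsen22}.
\item Deciding sentences $\exists a\in[-1,1]^k\,\forall a'\in[-1,1]^{k'}\,\psi$, where $\psi$ is a negation-free Boolean combination of strict inequalities between arithmetic terms, is $\exists\forall\R$-complete. This is the second-level bounded-closed case in \citet{Schaefer24}, who derive it from \citet{Jungeblut24}.
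\end{itemize}

\begin{lemma}\label{lem:normal}
Let $L\in\ADE$ and $B=\{0,1\}$, or let $L\in\forall\exists\R$ and $B=[1/3,1]$. From an instance of $L$, one can compute in polynomial time integers $1\le k\le n$ and a nonzero sum of squares $g\in\mathbb Z[\xi_1,\dots,\xi_n]$, of degree at most $6$ and with coefficients in unary, such that the instance is in $L$ iff
\begin{equation}\label{eq:star}
\text{for every $b\in B^k$, $g$ has a zero in $[0,1]^n$ whose first $k$ coordinates are $b$.}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to produce polynomially many equations of degree at most $3$, each of bounded size, and to sum their squares.

In the first case, the instance is in $L$ iff for every bit string $b$ a system of the first kind above, computable from $b$ in polynomial time, is solvable. We may take its variables from a fixed list of polynomial length, so there are polynomially many possible equations $f=0$. A polynomial-size NAND circuit computes from $b$ a bit $c_f$ that indicates whether $f=0$ occurs. Introduce a variable for each gate, with the equation $c=1-c'c''$, and add the equations $4c_ff=0$. Then substitute $x=(1+3\xi)/2$ for each variable of the system.

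In the second case, we may assume that the instance is a sentence $\forall a\,\exists a'\,\psi$ over cubes $[-1,1]^k$ and $[-1,1]^{k'}$. Here $\psi$ is built by $\wedge$ and $\vee$ from atoms $\theta\ge0$, and each term $\theta$ is built from variables, $0$ and $1$ by $+$, $-$ and $\times$. Let $\ell(\theta)$ count the operations in $\theta$, so that $|\theta|\le2^{\ell(\theta)}$. Introduce variables $h_j=2^{-j}$ by $h_0=1$ and $2h_{j+1}=h_j$. Introduce variables $v_\theta=2^{-\ell(\theta)}\theta\in[-1,1]$ for all subterms, by $v_\theta=\theta$ if $\ell(\theta)=0$ and
\[
2v_{\theta\theta'}=v_\theta v_{\theta'},\qquad v_{\theta\pm\theta'}=h_{\ell(\theta')+1}v_\theta\pm h_{\ell(\theta)+1}v_{\theta'} .
\]
Give each subformula a variable $c\in[0,1]$. Impose $c=c'c''$ for a conjunction and $1-c=(1-c')(1-c'')$ for a disjunction. For an atom $\theta\ge0$, require that $cv_\theta$ equal a new variable in $[0,1]$. Finally, impose $c=1$ for $\psi$ itself.

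By induction, $c>0$ implies that the subformula is true. Conversely, if $\psi$ is true, then the truth values solve the equations. To finish, substitute $a_i=3\xi_i-2$, and substitute $2\xi-1$ for every other variable that ranges over $[-1,1]$.
\end{proof}

\subsubsection*{A game that prescribes moments}

Fix $g$ as in Lemma~\ref{lem:normal} and a parameter $\kappa\in\{1,3\}$. Let $C$ be twice the sum of the absolute values of the coefficients of $g$, so that $0\le g/C\le1/2$ on $[0,1]^n$. Let $\nu$ be the uniform distribution on $[1/6,1/3]^n$, and put $Q=(6\cdot13!)^{12}$. Since $\E_\nu\xi_i^j=(2^{j+1}-1)/((j+1)6^j)$, the $\nu$-expectation of every monomial of degree at most $12$ is an integer multiple of $1/Q$.

Let $(P_e)_{|e|\le12}$ be the products of Legendre polynomials that form an orthonormal basis, with respect to $\nu$, of the polynomials of degree at most $12$. Put $\Phi(\xi,\xi')=\sum_eP_e(\xi)P_e(\xi')$. For every such polynomial $f$ and every $\xi^*\in\R^n$,
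\begin{equation}\label{eq:kernel}
\int\Phi(\xi^*,\xi)f(\xi)\,d\nu(\xi)=f(\xi^*).
\end{equation}
Each $P_e$ has at most $12$ nonconstant factors, taken from a fixed list of univariate polynomials. So $|\Phi|\le c_0\binom{n+12}{12}$ on $[0,1]^n\times[0,1]^n$, for an absolute integer constant $c_0\ge1$. Our threshold is the polynomially bounded integer
\[
t=3c_0QC^2\binom{n+12}{12}.
\]

A \emph{variable} is an infoset with actions $1$ and $0$; its name also denotes the probability of action $1$. We use variables $y$, $m$ and $\xi_{i,j}$ for $i\le n$ and $j\le6$, and write $\xi_i=\xi_{i,1}$. Obtain a multilinear polynomial $\tilde g$ from $g$ by replacing each power $\xi_i^d$ with $\xi_{i,1}\cdots\xi_{i,d}$. Put
\[
G=(Cy-\tilde g)^2+\sum_{i,j}(\xi_{i,j}-\xi_i)^2 .
\]
Every variable has degree at most $2$ in $G$. Moreover, $G=0$ iff $\xi_{i,j}=\xi_i$ for all $i,j$ and $y=g(\xi)/C$. Expectations under $\nu$ are taken after these substitutions.

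A \emph{literal} is $v$ or $1-v$ for a variable $v$. A \emph{track} is a sequence of literals, realized as a path with one node in the infoset of each literal. The action that matches the literal continues along the path, and the other action ends the game at a \emph{side leaf}. We identify a track with the product of its literals.

The root of the game $\Gamma_0$ is a uniform chance node whose subtrees are called \emph{branches}. Each branch has one \emph{target} leaf. A \emph{demand} $(M,d)$, for a track $M$ and an integer $d\ge1$, consists of a new infoset with $d$ actions together with $d$ branches. Each of these branches is a signal, then the track $M$, then a node of the new infoset, all of whose actions end the game. The target of the $j$th branch is reached by the $j$th action. The game $\Gamma_0$ has the following demands.
\begin{enumerate}
\item[(D1)] For each nonconstant monomial $v_1\cdots v_l$ of $G$, listed with repetitions, and each of the $2^l$ tracks $M$ whose $j$th literal is $v_j$ or $1-v_j$: the demand $(M,\,t\,\E_\nu M)$.
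\item[(D2)] The demands $((1-m),\,t-\kappa)$ and $((1-y,m),\,\kappa)$.
\end{enumerate}
Consider a track from (D1), or a prefix of one. After the substitutions, it is a polynomial in $\xi$ of degree at most $12$ with coefficients in $C^{-2}\mathbb Z$. It is positive $\nu$-almost everywhere, because $g$ is a nonzero sum of squares. So $t$ times its expectation is a positive integer. Thus $\Gamma_0$ is well defined and has polynomial size and constant depth. No path enters an infoset more than twice.

\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}
\item If a measure $\mu$ of mass $t$ covers all targets of $\Gamma_0$, then $\int m\,d\mu=\kappa$, and $g(\xi)=0$ for $\mu$-almost every strategy with $m>0$.
\item If $\xi^*\in[0,1]^n$ is a zero of $g$, then all leaves of $\Gamma_0$ are covered by a measure $\mu=\kappa\delta_{\pi^*}+\mu_0$ of mass $t$. Here $\pi^*$ has $m=1$ and $\xi=\xi^*$, and $\mu_0$ is concentrated on strategies with $m=0$ and $\xi\in[1/6,1/3]^n$.
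\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, summing over the $d$ targets of a demand $(M,d)$ gives $\int M\,d\mu\ge d$. The $2^l$ tracks of a monomial sum to $1$, and their demands sum to $t$. So all of these inequalities are equalities. In particular, every monomial of $G$ has the same integral under $\mu$ as under $t\nu$. Hence $\int G\,d\mu=0$, and $y=g(\xi)/C$ almost everywhere. By (D2), $\int m\,d\mu\le\kappa\le\int(1-y)m\,d\mu$. So $\int m\,d\mu=\kappa$, and $ym=0$ almost everywhere.

For part 2, give $\xi$ the measure $(t-\kappa\Phi(\xi^*,\xi))\,d\nu(\xi)$ under $\mu_0$. It is nonnegative by the choice of $t$. Choose $m$ as in the statement. In all strategies, set $\xi_{i,j}=\xi_i$ and $y=g(\xi)/C$, and play uniformly at the new infosets of the demands. By \eqref{eq:kernel}, $\int f\,d\mu=t\,\E_\nu f$ for every polynomial $f(\xi)$ of degree at most $12$. In particular, $\mu$ has mass $t$.

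Every demand $(M,d)$ now has $\int M\,d\mu=d$; for (D2), we use that $y=0$ at $\pi^*$. So each leaf directly below a new infoset receives exactly $1$. The side leaves in (D1), and the side leaf $y$ in (D2), receive positive integers. The remaining side leaves are $m$ and $(1-y)(1-m)$. They receive $\kappa$ and at least $(t-\kappa)/2$, respectively.
\end{proof}

\subsubsection*{Hardness in part 1}

Take $B=\{0,1\}$ and $\kappa=1$. For each $i\le k$, add to $\Gamma_0$ a \emph{selector} branch. It consists of a signal and a node of $m$, where action $0$ ends the game and action $1$ leads to a node of $\xi_i$, both of whose actions end the game. Its leaves are $1-m$, $m\xi_i$ and $m(1-\xi_i)$. Because of the signals, every infoset of $\pr(\Gamma)$ is a single node.

Suppose that \eqref{eq:star} holds, and fix $s$. Let $b_i$ be the action of $s$ at the $\xi_i$ node of selector $i$. Apply Lemma~\ref{lem:moments}(2) to a zero of $g$ that extends $b$. In each selector, the leaf $1-m$ receives $t-1$, and the leaf corresponding to $b_i$ receives $1$. So $\tau(\Z_s)\le t$, and hence $\vor^{\opt}\le t$.

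Conversely, suppose that $\vor^{\opt}\le t$, and fix $b\in\{0,1\}^k$. Let $\ell_i=\xi_i$ if $b_i=1$, and $\ell_i=1-\xi_i$ otherwise. Choose $s$ to reach all targets and all leaves $m\ell_i$. Let $\mu$ be a finitely supported cover of $\Z_s$, scaled to mass $t$. By Lemma~\ref{lem:moments}(1), $\int m\ell_i\,d\mu\ge1=\int m\,d\mu$. So some strategy in the support has $m>0$, and every such strategy has $g(\xi)=0$ and $\ell_i=1$ for all $i$. This proves \eqref{eq:star}.

\subsubsection*{Hardness in part 2}

Take $B=[1/3,1]$ and $\kappa=3$. Add variables $\rho_i$ and $e_i$ for $i\le k$, and an infoset $U$ with $t/3$ actions. At the root, the opponent chooses either the \emph{main game} or one of several \emph{checks}.

The main game is $\Gamma_0$ with two more branches for each $i\le k$. The target of each is the end of its track.
\begin{enumerate}
\item[(a)] A signal, followed by the track $(e_i,\xi_i,m)$.
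\item[(b)] The track $(\rho_i,1-e_i,\xi_i,m)$, with no signal.
\end{enumerate}
The checks, each of which has one target, are of two kinds.
\begin{enumerate}
\item[(c)] For each $X\in\{U,\rho_1,\dots,\rho_k\}$, create an infoset $X'$ with $t/|A_X|$ actions, and one check for each pair in $A_X\times A_{X'}$. The check consists of a signal, a move at $X$ and then, whichever action was taken, a move at $X'$. Its target is the given pair.
\item[(d)] For each $i\le k$, the track $(1-\rho_i,1-\xi_i)$, with no signal, followed by a final move at $U$. Its target is reached by the first action of $U$.
\end{enumerate}
In $\pr(\Gamma)$, the first nodes of (b) and (d) for index $i$ form one infoset $J_i$. Every other infoset is a single node. For a strategy $\sigma$ of $\pr(\Gamma)$, write
\[
\sigma_i=\sigma(1\mid J_i),\qquad b_i=\frac{1+2\sigma_i}3\in B,\qquad\text{so that}\quad1-b_i=\tfrac23(1-\sigma_i).
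\]

\paragraph{If \eqref{eq:star} holds, then $\vor^{\mm}\le t$} Fix $\sigma$, and apply Lemma~\ref{lem:moments}(2) to a zero of $g$ that extends $b$. Extend the strategies of $\mu$ by playing uniformly at all infosets $X$ and $X'$ of (c). Set $e_i=1/2$ under $\mu_0$, and $e_i=1/(1+2\sigma_i)$ in $\pi^*$. All these strategies have $1/6\le\xi_i\le b_i$ for $i\le k$.

Each of them satisfies $t\,r_\pi\ge r_\sigma$ at every leaf of every check. Indeed, $r_\pi=1/t$ throughout (c). In (d), the side leaves have $r_\pi\ge1/12$, and the leaves below $U$ have
\[
r_\pi=\tfrac12(1-\xi_i)\tfrac3t\ge(1-\sigma_i)/t\ge r_\sigma/t .
\]

In the main game, $\int r_\pi\,d\mu\ge r_\sigma$ at every leaf. For the leaves of $\Gamma_0$, this follows from the lemma. The target of (a) receives $3b_i/(1+2\sigma_i)=1$. The target of (b) receives $3\cdot\frac12\cdot\frac{2\sigma_i}{1+2\sigma_i}\cdot b_i=\sigma_i$, which is at least its value under $r_\sigma$. Each side leaf of (a) and (b) receives at least $(t-3)/24\ge1$ from $\mu_0$.

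Now let $u\ge0$ be arbitrary. By averaging, one of the strategies of $\mu$ earns at least a $1/t$ fraction of the utility of $\sigma$ in the main game. It does so in every check as well. It therefore guarantees a $1/t$ fraction of what $\sigma$ guarantees.

\paragraph{If $\vor^{\mm}\le t$, then \eqref{eq:star} holds} Fix $b\in B^k$. Let $\sigma$ have $\sigma_i=(3b_i-1)/2$, and move toward the target at all other nodes that lead to one. Put $x=r_\sigma$. Let $S'$ be the compact set of strategies with $t\,r_\pi\ge x$ at the target of every check.

For $\pi\in S'$, each of the $t$ pairs in (c) has probability at least $1/t$, and hence exactly $1/t$. So $\pi$ is uniform at $U$ and at each $\rho_i$. Check (d) then gives $\frac32(1-\xi_i)\ge1-\sigma_i$, that is, $\xi_i\le b_i$.

Let $T$ be the set of targets of the main game with $x(z)>0$. Given $w\in\Delta(T)$, define $u=w/(\chi x)$ on $T$. Put $u=1/x$ at each check's target if $x$ is positive there; otherwise, put $u=1$ on that whole check. All remaining utilities are $0$. Then $\sigma$ guarantees $1$, so some $\pi$ guarantees $1/t$. This $\pi$ lies in $S'$ and satisfies $\E_w[r_\pi/x]\ge1/t$.

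Since $w$ was arbitrary, the minimax theorem, applied to the convex hull of $\{r_\pi:\pi\in S'\}$, gives a finitely supported measure $\mu$ on $S'$ of mass $t$ with $\int r_\pi\,d\mu\ge x$ at all targets of the main game. The targets of $\Gamma_0$ have $x=1$, so Lemma~\ref{lem:moments}(1) applies. The targets of (a) and (b) give
\[
\int\xi_im\,d\mu=\int e_i\xi_im\,d\mu+\int(1-e_i)\xi_im\,d\mu\ge1+2\sigma_i=b_i\int m\,d\mu .
\]
As $\xi_i\le b_i$ on $S'$, every strategy in the support with $m>0$ has $\xi_i=b_i$ for all $i\le k$, and also $g(\xi)=0$. Such a strategy exists because $\int m\,d\mu=3$. This proves \eqref{eq:star}, and completes the proof of the theorem. \qed

\end{document}
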